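# The monic polynomial Pell equation over the integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize, in every degree, the monic $D\in\mathbb Z[x]$ for which $P^2-DQ^2=1$ has a nontrivial solution in $\mathbb Z[x]$. This happens exactly when $DG^2=A(A+1)$ for monic $A,G\in\mathbb Z[x]$, and the degree of $A$ can be read off from $D$ modulo $4$. For $\deg D\ge4$ the least solution has degree at most $2\deg D-4$, and this is sharp. We parametrize all such $D$, list the sextics, and show that $P^2-DQ^2=-1$ is solvable only when $D-1$ is a square. The main tool is a $2$-adic bound, linear in the genus, for the order of the torsion class $\infty_+-\infty_-$ on $y^2=D(x)$.

## 1. Introduction

Call $D\in\mathbb Z[x]$ *Pellian* if
$$P^2-DQ^2=1\tag{1}$$
has a solution $P,Q\in\mathbb Z[x]$ that is nontrivial, meaning $Q\ne0$. Throughout, $D$ is a nonsquare of even degree $2d\ge2$, since no other nonconstant polynomial can be Pellian. Except in §7, $D$ is monic.

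If (1) has a nontrivial solution in $\mathbb Q[x]$, the one of least degree with positive leading coefficients is the *fundamental solution* $(P_0,Q_0)$.

### Previous results

The problem of determining the Pellian polynomials goes back to Nathanson [N], who proved that $x^2+k$ is Pellian exactly for $k=\pm1,\pm2$. Later work treated special shapes, short periods and small degrees.

- Dubickas and Steuding [DS] treated $x^{2d}+k$. The negative equation for these polynomials is treated in [AMV].
- Webb and Yokota [WY1, WY2] treated the case where the continued fraction of $\sqrt D$ has period at most $2$. Yokota [Y] excluded period $4$ for monic quartics.
- Scherr and Thompson [ST] classified all monic Pellian quartics. They used Mazur's torsion theorem, Kubert's parametrizations and a computer calculation. They also point out that it was not known a priori whether $(P_0,Q_0)$ must be integral when a monic $D$ is Pellian.

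I know of no classification in any degree above $4$. For squarefree $D$, equation (1) is solvable over $\mathbb Q$ exactly when $\infty_+-\infty_-$ is torsion on the Jacobian of $y^2=D$, a curve of genus $d-1$ (see [AR]). The method of [ST] needs a list of the possible torsion orders. In genus at least $2$, even their boundedness over $\mathbb Q$ is open; see [LY] for function fields and [GG] for conditional results over number fields. Reduction modulo odd primes decides solvability over $\mathbb Q$ for a given squarefree $D$ (see [M]), but the resulting bounds are exponential in $d$.

### New results

Expand
$$\sqrt D=\sum_{i\ge0}c_ix^{d-i},\qquad c_0=1.$$
Let $m=m(D)$ be the least $i$ for which $c_i$ is not $2$-integral, and put $m=\infty$ if there is none. By Lemma 3.1, $m$ is finite exactly when $D$ is not a square modulo $4$, and then $m\le 2\deg D$.

**Theorem 1.** *Let $D\in\mathbb Z[x]$ be monic.*

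*(a) $D$ is Pellian if and only if $m<\infty$ and there are monic $A,G\in\mathbb Z[x]$ with*
$$A(A+1)=DG^2,\qquad \deg A=m.$$

*(b) In that case, either $(P_0,Q_0)=(2A+1,2G)$, or $P_0,Q_0$ are monic polynomials in $\mathbb Z[x]$ and $P_0^2=A+1$. In particular, every solution of (1) in $\mathbb Q[x]$ is integral.*

*(c) If $D$ is Pellian and $\deg D\ge4$, then*
$$\deg P_0\le 2\deg D-4.$$
*Equality occurs in every even degree at least $4$.*

By §2, the criterion in (a) amounts to solving one system of linear equations in $O(d)$ unknowns and checking the result.

**Theorem 2.** *For monic $D\in\mathbb Z[x]$, the equation $P^2-DQ^2=-1$ is solvable in $\mathbb Z[x]$ if and only if $D=B^2+1$ for some $B\in\mathbb Z[x]$.*

Next we construct all monic Pellian polynomials. Let $G_1,G_2\in\mathbb Z[x]$ be monic with resultant $\pm1$; either may equal $1$. There are unique $X,Y\in\mathbb Z[x]$ with
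$$YG_2^2-XG_1^2=1,\qquad \deg X<2\deg G_2.$$

**Theorem 3.** *As $(G_1,G_2)$ runs over these pairs, the monic Pellian polynomials are exactly the nonconstant polynomials of the following forms:*

- *(R) $(MG_2^2+cX)(MG_1^2+cY)$, with $M\in\mathbb Z[x]$ monic and $c\in\{1,2\}$;*
- *(E) $XY$, for those pairs for which $X$ is monic.*

*If $\deg P_0\le2d$, then $D$ has the form (R) with $\deg(MG_1G_2)=d$. Otherwise it has the form (E) with $d<\deg(G_1G_2)\le3d-4$.*

**Theorem 4.** *Let $e$ range over $\{\pm1,\pm2\}$, $s$ over $\{\pm1\}$, and $t$ over $\mathbb Z$. Up to $x\mapsto\pm x+r$ with $r\in\mathbb Z$, the monic Pellian sextics are:*

1. *$E(EH^2+e)$, with $E,H\in\mathbb Z[x]$ monic and $\deg E+\deg H=3$;*
2. *$\big(x^2(x+t)+e(2x-1)\big)\big((x+1)^2(x+t)+e(2x+3)\big)$;*
3. *$E(EH^2+e)/x^2$, with $E=x^2+e(2stx-1)$ and $H=x^2+tx+s$;*
4. *$x^2\big((x^2+tx+s)^2-2\big)$;*
5. *the two sporadic polynomials*
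$$(x^2+1)(x^4-2x^3+4x^2-2x+2),\qquad (x^2-3)(x^4+2x^3-2x-2).$$

The same argument recovers the quartic classification of [ST] in a few lines, without Mazur's theorem or a computer.

These results rest on a uniform torsion bound that makes no integrality assumption on the solution.

**Theorem 5.** *Let $\mathbb K$ be a number field with an unramified prime $\mathfrak p$ above $2$. Let $D\in\mathbb K[x]$ be monic, $\mathfrak p$-integral, and not a square modulo $\mathfrak p^2$. Define $m$ using $\mathfrak p$-integrality. If (1) has a nontrivial solution over $\overline{\mathbb K}$, then the least degree of $P$ in such a solution divides $m$. In particular, it is at most $2\deg D$.*

For squarefree $D$ of degree $2g+2$ satisfying these hypotheses, the order of $\infty_+-\infty_-$ is therefore infinite or at most $4g+4$. The bound does not depend on $\mathbb K$. Among monic integer polynomials of degree $2d$, the hypothesis excludes a proportion $8^{-d}$.

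In §7 we extend the linear bound to all odd leading coefficients, and show that no linear bound holds for arbitrary leading coefficients.

## 2. Units over a field

This section recalls standard facts. For a ring $R$ containing $D$, write $R[y]=R\oplus Ry$ with $y^2=D$. The conjugate of $z=p+qy$ is $\bar z=p-qy$, and its norm is $\mathrm Nz=z\bar z$. Thus $z$ is a unit exactly when $\mathrm Nz$ is.

Let $\mathbb K$ be a field of characteristic $0$, let $D\in\mathbb K[x]$ be monic, and put $w=1/x$. Define
$$\phi(p+qy)=p+q\sqrt D\in\mathbb K((w)).$$
We write $\deg z$ and $\operatorname{lc}z$ for the degree in $x$ and the leading coefficient of $\phi(z)$.

Let $u=P+Qy$ be a unit of $\mathbb K[x][y]$. Its norm is a nonzero constant, so $\deg\bar u=-\deg u$. We have $2P=\phi(u)+\phi(\bar u)$ and $2Q\sqrt D=\phi(u)-\phi(\bar u)$. Hence $u$ is constant if $\deg u=0$, and
$$\deg u=\deg P,\qquad \operatorname{lc}u=2\operatorname{lc}P=2\operatorname{lc}Q\qquad\text{if }\deg u>0.\tag{2}$$
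It follows that *a unit is determined by its degree and leading coefficient*.

A unit of degree $k>0$ exists exactly when the homogeneous linear system
$$\deg P\le k,\qquad\deg Q\le k-d,\qquad \deg(P-Q\sqrt D)\le-k\tag{3}$$
has a nonzero solution. Indeed, such a solution makes $P^2-DQ^2$ a nonzero polynomial of degree at most $0$.

The degrees of units therefore form a group $n(D)\mathbb Z$, with $n(D)\ge0$, that does not change under field extension. When positive, $n(D)$ is the least degree of a nontrivial solution of (1) over $\overline{\mathbb K}$.

If $u$ is a unit, then $u/\bar u$ has norm $1$ and twice the degree. So (1) has a nontrivial solution over $\mathbb K$ exactly when $n(D)>0$. The units of norm $1$ are then $\pm u_0^k$ for $k\in\mathbb Z$, where $\deg u_0\in\{n(D),2n(D)\}$. Over $\mathbb Q$ we take $u_0=P_0+Q_0y$.

## 3. The 2-adic theorem

Let $W$ be the ring of integers of a finite unramified extension of $\mathbb Q_2$, with valuation $v$ and $v(2)=1$. Only $W=\mathbb Z_2$ is needed for Theorems 1–4. Let $D\in W[x]$ be monic. A tilde denotes reduction modulo $2$. Put
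$$\mathcal O=W[[w]],\qquad\mathcal L=\mathcal O[x]=W((w)).$$
The units of $\mathcal L$ are the series whose leading coefficient lies in $W^\times$.

**Lemma 3.1.**

*(a) If $\tilde D$ is not a square, then $m<2d$.*

*(b) Otherwise write $D=a^2+2b$ with $a$ monic of degree $d$. If $\tilde b=0$, then $m=\infty$. If $\tilde b\ne0$, then $m=2(2d-\deg\tilde b)$.*

*(c) If $m<\infty$ and $S=\sum_{i<m}c_iw^i$, then $w^{2d}D-S^2\in w^m\mathcal O^\times$.*

*In particular, $m<\infty$ exactly when $D$ is not a square modulo $4$, and then $m\le4d$.*

*Proof.* (a) Suppose $m\ge2d$. Then $T=\sum_{i<2d}c_ix^{d-i}$ has coefficients in $W$, and $\deg(D-T^2)\le0$. So $\tilde D$ has no terms of odd degree, and it is a square.

(b) Write $b=b_0+2b_1$ with $b_0,b_1$ of degree less than $2d$. We may take $b_0=0$ if $\tilde b=0$, and $\deg b_0=\deg\tilde b$ otherwise. Then
$$\sqrt D=a\sqrt{1+4z}\,\sqrt{1+2t},\qquad z=\frac{b_1}{a^2+2b_0}\in w\mathcal O,\quad t=\frac{b_0}{a^2}.$$
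The series $\sqrt{1+4Z}$ has integer coefficients, so $w^da\sqrt{1+4z}\in1+w\mathcal O$. Multiplication by an element of $1+w\mathcal O$ does not change the position of the first nonintegral coefficient.

If $\tilde b=0$, then $t=0$ and $m=\infty$. Otherwise $t\in w^j\mathcal O^\times$ with $j=2d-\deg\tilde b\ge1$. The first nonintegral coefficient of $\sqrt{1+2t}=1+t-t^2/2+\cdots$ is then that of $w^{2j}$.

(c) The series $w^{2d}D-S^2=2c_mw^m+\cdots$ has coefficients in $W$. Since $c_m\notin W$ and $2$ is a uniformizer, $2c_m$ is a unit.

For the last assertion, note that in case (b) a congruence $D\equiv a_1^2\pmod4$ forces $a_1\equiv a\pmod2$. Then $a_1^2\equiv a^2\pmod4$, so $\tilde b=0$. ∎

The factor $\sqrt{1+4z}$ in this proof also shows that $m$ depends only on $D$ modulo $4$.

**Lemma 3.2.** *If $m=\infty$, then (1) has no nontrivial solution in $W[x]$. If $m<\infty$, then every solution of (1) in $W[1/2][x]$ lies in $W[x]$.*

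*Proof.* Suppose $m=\infty$, so that $\sqrt D\in\mathcal L$. An integral solution $u$ of positive degree would make $\phi(u)$ a unit of $\mathcal L$. But its leading coefficient is divisible by $2$, by (2).

Now suppose that $(P,Q)$ is a nonintegral solution. Clearing denominators gives $p,q\in W[x]$, not both divisible by $2$, with $p^2\equiv Dq^2\pmod4$. Then $\tilde q\neq0$ and $\tilde D$ is a square. Write $D=a^2+2b$ as above. We get $p\equiv aq\pmod2$, hence $p^2\equiv a^2q^2\pmod4$, hence $\tilde b=0$. So $m=\infty$. ∎

For the rest of this section assume $m<\infty$. Put
$$y_\infty=w^dy,\qquad R_\infty=\mathcal O\oplus\mathcal Oy_\infty,\qquad\pi=S+y_\infty.$$
Then $R_\infty$ is a subring of $\mathcal L[y]$. Lemma 3.1(c) says that
$$\pi\bar\pi\in w^m\mathcal O^\times.\tag{4}$$

**Lemma 3.3.** *Every unit of $\mathcal L[y]$ has the form $x^i\pi^k\epsilon$, with $i,k\in\mathbb Z$ and $\epsilon\in R_\infty^\times$.*

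*Proof.* By (4), the elements of this form make up a group that is stable under conjugation. It suffices to treat a unit $z$ of $\mathcal L[y]$ that lies in $R_\infty$. Then $\mathrm Nz\in w^r\mathcal O^\times$ for some $r\ge0$, and we use induction on $r$.

If $r=0$, then $z\in R_\infty^\times$. If $z\in wR_\infty$, we divide by $w$ and apply the induction hypothesis.

In the remaining case write $z=p+qy_\infty$. The constant terms of $p$ and $q$ are not both zero, and they have equal squares because $r>0$. After conjugating if necessary, both equal some $\gamma\ne0$. Now
$$\mathrm Nz\equiv(p+qS)(p-qS)\pmod{w^m},$$
and the first factor has constant term $2\gamma$. If $p-qS\notin w^m\mathcal O$, then the first nonzero coefficient of $\mathrm Nz$ is divisible by $2$, a contradiction.

Hence $z=q\pi+(p-qS)$ lies in $\pi R_\infty$, by (4). Apply the induction hypothesis to $z/\pi$. ∎

The series $\phi(\pi)$ is a power series in $w$ with constant term $2$. For $\epsilon\in R_\infty^\times$, the series $\phi(\epsilon)$ is a power series with constant term in $W^\times$.

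If $u=x^i\pi^k\epsilon$ is a unit of $W[x][y]$, then its norm is constant, so $2i=mk$. Therefore
$$k=v(\operatorname{lc}u),\qquad \deg u=\frac m2\,v(\operatorname{lc}u).\tag{5}$$

The central step is to show that if any $k>0$ occurs here, then $k=2$ occurs.

Let $\Lambda$ be the $2$-adic completion of $\mathcal L$. It consists of the series $\sum_{i\in\mathbb Z}a_ix^i$ with $a_i\in W$ and $a_i\to0$ as $i\to+\infty$. Let $\Lambda_0$ be the subring defined by $a_i=0$ for $i<0$. The rings $\Lambda$, $\Lambda_0$ and $\mathcal O$ are $2$-adically complete, and
$$\Lambda=\Lambda_0+\mathcal O,\qquad\Lambda_0\cap\mathcal L=W[x].\tag{6}$$
Consider the multiplicative groups
$$\mathcal U=1+2\Lambda[y],\qquad\mathcal U_0=1+2\Lambda_0[y],\qquad\mathcal U_\infty=1+2R_\infty.$$

**Lemma 3.4.** *The group $\mathcal U/\mathcal U_0\mathcal U_\infty$ is isomorphic to $W^{d-1}$. In particular, it is torsion-free.*

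*Proof.* The logarithm series converges on $\mathcal U$ and defines a homomorphism. For $z=p+2qy\in\mathcal U$, put $\tau=q/p\in\Lambda$. Then
$$\log(z/\bar z)=\log\frac{1+2\tau y}{1-2\tau y}=4f(\tau)\,y,\qquad f(\tau)=\sum_{i\ge0}\frac{(4D)^i\tau^{2i+1}}{2i+1}.$$
So $\lambda(z)=f(\tau)$ defines a homomorphism $\lambda:\mathcal U\to\Lambda$.

All denominators in $f$ are odd. Hence $\tau\mapsto f(\tau)-\tau$ is a $2$-adic contraction. It preserves each of the complete additive groups $\Lambda$, $\Lambda_0$ and $w^d\mathcal O$; for the last one, note that $D\tau^2\in\mathcal O$ when $\tau\in w^d\mathcal O$. By the contraction principle, $f$ maps each of these three sets bijectively onto itself. Consequently
$$\lambda(\mathcal U)=\Lambda,\qquad\lambda(\mathcal U_0)=\Lambda_0,\qquad\lambda(\mathcal U_\infty)=w^d\mathcal O,\qquad\ker\lambda=1+2\Lambda.$$

We claim that $\ker\lambda\subset\mathcal U_0\mathcal U_\infty$. For $j\ge1$, an element of $1+2^j\Lambda$ can be written as $1+2^j(a+b)$ with $a\in\Lambda_0$ and $b\in\mathcal O$. Dividing it by $(1+2^ja)(1+2^jb)$ gives an element of $1+2^{j+1}\Lambda$. Iterating and passing to the limit gives $1+2\Lambda=(1+2\Lambda_0)(1+2\mathcal O)$, which proves the claim.

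So $\lambda$ identifies $\mathcal U/\mathcal U_0\mathcal U_\infty$ with $\Lambda/(\Lambda_0+w^d\mathcal O)$. This module is free on $w,\dots,w^{d-1}$. ∎

**Theorem 3.5.** *If $m<\infty$ and $n(D)>0$, then $W[x][y]$ has a unit $\alpha$ with*
$$\alpha\equiv1\pmod2,\qquad\deg\alpha=m,\qquad v(\operatorname{lc}\alpha)=2.$$

*Proof.* By §2 and Lemma 3.2, there is $u\in W[x][y]$ of norm $1$ and positive degree. Write $u=x^i\pi^k\epsilon$ as in Lemma 3.3. By (5), $k>0$.

For any unit $z$ we have $z/\bar z=1+(z-\bar z)/\bar z$, and $z-\bar z$ is divisible by $2$. Applying this in the three relevant rings gives
$$\eta:=\pi/\bar\pi\in\mathcal U,\qquad u/\bar u\in\mathcal U_0,\qquad\bar\epsilon/\epsilon\in\mathcal U_\infty.$$
Now $\eta^k=(u/\bar u)(\bar\epsilon/\epsilon)\in\mathcal U_0\mathcal U_\infty$. By Lemma 3.4, $\eta=\alpha\beta$ with $\alpha\in\mathcal U_0$ and $\beta\in\mathcal U_\infty$.

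Both $\eta$ and $\beta$ are units of $\mathcal L[y]$. Hence $\alpha$ and $\alpha^{-1}$ lie in $\Lambda_0[y]\cap\mathcal L[y]$, which equals $W[x][y]$ by (6). Finally $\alpha=\pi^2/(\beta\,\mathrm N\pi)$. By (4), $\alpha$ has degree $m$ and its leading coefficient has valuation $2$. ∎

**Proof of Theorem 5.** Apply Lemma 3.1 and Theorem 3.5 over the completion at $\mathfrak p$. There is a unit of degree $m\le4d$, so $n(D)$ divides $m$. ∎

*Remark.* Geometrically, $\mathcal U/\mathcal U_0\mathcal U_\infty$ is the kernel of reduction in the Picard group of the model $y^2=D$, and $\eta$ represents $\pm m(\infty_+-\infty_-)$. Excluding torsion from a kernel of reduction is the classical idea behind the Lutz–Nagell theorem; compare also [KP] for elliptic curves with additive reduction. What is special at $2$ is that $y\mapsto-y$ acts trivially on the special fibre. This puts a small explicit multiple of the divisor in the kernel, without any counting of points.

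## 4. The criterion and the negative equation

**Proof of Theorem 1(a).** If $A(A+1)=DG^2$, then $(2A+1,2G)$ solves (1).

Conversely, let $u\in\mathbb Z[x][y]$ have norm $1$, positive degree and positive leading coefficient. By Lemma 3.2, $m<\infty$.

Since $\sqrt D\in\mathbb Z[1/2]((w))$, the series $\phi(u)$ is a unit of that ring. Hence $\operatorname{lc}u=2^k$, and $k\ge1$ by (2). By (5), $\deg u=mk/2$.

Take $\alpha$ from Theorem 3.5 with $W=\mathbb Z_2$. Multiply it by an element of $\mathbb Z_2^\times=1+2\mathbb Z_2$ so that $\operatorname{lc}\alpha=4$. By (2),
$$\alpha=2A+1+2Gy$$
with $A,G\in\mathbb Z_2[x]$ monic and $\deg A=m$. By (3), there is also a unit over $\mathbb Q$ of degree $m$ and leading coefficient $4$. It must equal $\alpha$, so $A,G\in\mathbb Q[x]$.

The units $\alpha^k$ and $u^2$ have the same degree and leading coefficient, so
$$\alpha^k=u^2.$$
Thus $\mathrm N\alpha=\pm1$. Since $\mathrm N\alpha\equiv1\pmod4$, we get $\mathrm N\alpha=1$, that is, $A(A+1)=DG^2$.

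The relation $\alpha^k=u^2$ also shows that $\alpha$ and $\bar\alpha$ are integral over $\mathbb Z[x]$. As $\mathbb Z[x]$ is integrally closed, their sum $4A+2$ lies in $\mathbb Z[x]$. Since $A$ is $2$-integral, $A\in\mathbb Z[x]$. Gauss's lemma then gives $G\in\mathbb Z[x]$. ∎

**Proof of Theorem 1(b).** By Lemma 3.2 and (5), $\deg u_0$ is a positive integer multiple of $m/2$. The unit $\alpha$ is a power of $u_0$ and has degree $m$. Hence $\alpha=u_0$ or $\alpha=u_0^2$.

In the second case $\operatorname{lc}u_0=2$, so $P_0$ and $Q_0$ are monic. Moreover $P_0^2=A+1$ and $P_0Q_0=G$. By Gauss's lemma, $P_0$ and $Q_0$ are integral. ∎

We will use the following fact twice:
$$2\notin\mathfrak m^2\quad\text{for every maximal ideal }\mathfrak m\subset\mathbb Z[x].\tag{7}$$
Indeed, if $2\in\mathfrak m$, then $\mathfrak m=(2,h)$ with $h$ monic and nonconstant. The ring $\mathbb Z[x]/(h)$ is a nonzero free $\mathbb Z$-module. The image of $\mathfrak m^2$ in it is $(4)$, which does not contain $2$.

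**Proof of Theorem 2.** If $D=B^2+1$, take $(P,Q)=(B,1)$.

Conversely, suppose that an integral unit of norm $-1$ exists. It is nonconstant, so its square shows that $D$ is Pellian. The units of $\mathbb Q[x][y]$ of norm $\pm1$ are $\pm z^k$ for some $z=p+qy$ with positive degree and positive leading coefficient. Necessarily $\mathrm Nz=-1$ and $u_0=z^2$.

By Theorem 1(b), $\operatorname{lc}u_0\in\{2,4\}$. It is a rational square, so it equals $4$ and $u_0=\alpha$. Thus $p$ and $q$ are monic, with $p^2=A$ and $pq=G$. In particular $p,q\in\mathbb Z[x]$.

Suppose $q\ne1$, and choose a maximal ideal $\mathfrak m$ containing $2$ and $q$. Then $p^2+1=Dq^2\in\mathfrak m^2$, and so $p+1\in\mathfrak m$. Therefore
$$2=(p^2+1)-(p+1)^2+2(p+1)\in\mathfrak m^2,$$
contrary to (7). Hence $q=1$ and $D=p^2+1$. ∎

## 5. The sharp bound and the parametrization

We now factor $P_0\pm1$, as Legendre did for the numerical Pell equation. A *presentation* of $D$ is an identity
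$$D_2G_2^2-D_1G_1^2=c,\qquad D=D_1D_2,\qquad c\in\{1,2\},\tag{8}$$
with $D_1,D_2,G_1,G_2\in\mathbb Z[x]$ monic. It yields the following integral solution of (1):
$$P=1+\tfrac2cD_1G_1^2,\qquad Q=\tfrac2cG_1G_2.$$

**Lemma 5.1.** *The fundamental solution of a monic Pellian $D$ comes from a presentation. In every presentation, $G_1$ and $G_2$ have resultant $\pm1$.*

*Proof.* In the two cases of Theorem 1(b), put $(B,c)=(A,1)$ and $(B,c)=(P_0-1,2)$ respectively. Then
$$B(B+c)=D\,(cQ_0/2)^2,$$
and $B$ and $cQ_0/2$ are monic and integral. Each irreducible factor of the right side divides exactly one of $B$ and $B+c$. Sorting the factors gives $B=D_1G_1^2$ and $B+c=D_2G_2^2$.

If a maximal ideal $\mathfrak m$ contained both $G_1$ and $G_2$, then (8) would give $c\in\mathfrak m^2$, contrary to (7). So $G_1$ and $G_2$ generate the unit ideal. For monic polynomials, this means that the resultant is $\pm1$. ∎

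**Lemma 5.2.** *Let (8) give the fundamental solution, and put $d_i=\deg D_i$. Suppose $\deg P_0>2d$. Then $c=1$, the integers $d_1$, $d_2$ and $\deg P_0$ are positive and even, and $\deg P_0\le4d-4$.*

*Proof.* If $c=2$, then $P_0$ is monic and $\deg P_0=m/2\le2d$. So $c=1$ and $\deg P_0=m$. By Lemma 3.1, $\tilde D$ is a square and $m$ is even.

By (8), $\tilde D_1\tilde G_1$ and $\tilde D_2\tilde G_2$ are coprime. Hence both $\tilde D_i$ are squares. So each $d_i$ is even, and we can write
$$D_i=a_i^2+2b_i,\qquad a_i\text{ monic},\quad\deg b_i<d_i.$$
Reducing (8) modulo $2$ gives $a_2G_2\equiv a_1G_1+1\pmod2$. Squaring gives
$$(a_2G_2)^2\equiv(a_1G_1)^2+2a_1G_1+1\pmod4.$$
Substituting this into (8), we obtain
$$a_1G_1+b_1G_1^2+b_2G_2^2\equiv0\pmod2.\tag{9}$$

If $d_2=0$, then $(G_2,G_1)$ is a smaller solution of (1), which is impossible. If $d_1=0$, then (9) reads $\tilde G_1=\tilde b_2\tilde G_2^2$. Coprimality then forces $G_2=1$, so $m=2d$, contrary to assumption. Thus $d_1,d_2\ge2$.

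Recall that $m=d_1+2\deg G_1$. There are two cases.

- If $\tilde b_2=0$, then (9) gives $\tilde G_1\mid\tilde a_1$. Hence $m\le2d_1\le4d-4$.
- If $\tilde b_2\ne0$, then (9) gives $\tilde G_1\mid\tilde b_2$. Hence $m\le d_1+2(d_2-1)=4d-d_1-2\le4d-4$. ∎

**Proof of Theorem 1(c).** For $d\ge2$ we have $2d\le4d-4$, so the bound follows from Lemma 5.2.

For sharpness, put $k=d-1$ and
$$D=(x-1)^2(x^{2k}-2),\qquad A=x^{2k}(x^{2k}-2),\qquad G=x^k\,\frac{x^{2k}-1}{x-1}.$$
Then $A+1=(x^{2k}-1)^2$ and $A(A+1)=DG^2$. The unit $2A+1+2Gy$ has leading coefficient $4$, so by (5) it is the unit $\alpha$ of §4.

If $\alpha=u_0^2$, then $P_0=x^{2k}-1$. But $D$ does not divide $(x^{2k}-1)^2-1$, as one sees at $x=1$. Hence $\alpha=u_0$ and $\deg P_0=4d-4$. ∎

**Proof of Theorem 3.** Fix $G_1$, $G_2$ and $c$. The solutions in $\mathbb Z[x]$ of $D_2G_2^2-D_1G_1^2=c$ are
$$D_1=MG_2^2+cX,\qquad D_2=MG_1^2+cY,\qquad M\in\mathbb Z[x].$$
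Since $\deg X<2\deg G_2$, the polynomial $D_1$ is monic in exactly two cases: either $M$ is monic, or $M=0$, $c=1$ and $X$ is monic. If $D_1$ is monic and $D_1D_2$ is nonconstant, the equation shows that $D_2$ is monic too. Together with Lemma 5.1, this proves the first assertion.

Now take a presentation of the fundamental solution, so that $\deg(G_1G_2)=\deg P_0-d$. If $M$ is monic, then $d=\deg(MG_1G_2)$, and so $\deg P_0\le2d$. If $M=0$, then
$$\deg P_0=\deg D_2+2\deg G_2>\deg D_2+\deg D_1=2d.$$
In this case Lemma 5.2 gives $\deg(G_1G_2)\le3d-4$. ∎

## 6. Degrees at most six

We prove Theorem 4, and treat $d=1,2$ along the way. Let $d\le3$, and take a presentation of the fundamental solution. After relabelling, it reads
$$EH^2+e=FK^2,\qquad D=EF,\qquad e=\pm c,\qquad\deg K\le\deg H.\tag{10}$$
Conversely, every such identity between monic integer polynomials makes a nonconstant $D$ Pellian.

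### The case $\deg P_0\le2d$

Here $\deg H+\deg K\le d$, so $\deg K\le1$.

If $K=1$, then $D=E(EH^2+e)$ with $\deg E+\deg H=d$. These polynomials are of the type studied by Webb and Yokota. For $d=3$ they form family 1.

If $\deg K=1$, translate so that $K=x$. Then $H(0)=s=\pm1$ by Lemma 5.1. The condition $x^2\mid EH^2+e$ is equivalent to
$$E=Mx^2+e\big(2sH'(0)x-1\big),$$
where $M$ is monic of degree $d-1-\deg H$.

If $H$ is quadratic, then $d=3$ and $M=1$. This is family 3.

If $H$ is linear, we may assume $H=x+1$, after replacing $x$ by $-x$ and adjusting signs. Then
$$D=\big(Mx^2+e(2x-1)\big)\big(M(x+1)^2+e(2x+3)\big).$$
For $d=3$ this is family 2.

For $d=2$ we have $M=1$. Up to $x\mapsto\pm x+r$, the values $e=\pm2$ give $(x^2-2)(x^2+2x-5)$, and the values $e=\pm1$ give $x^2(x^2-2x-1)$. Since Lemma 5.2 rules out $\deg P_0>2d$ for $d\le2$, this recovers the quartic classification of [ST].

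### The case $\deg P_0>2d$

By Lemma 5.2, we have $d=3$, $\deg P_0=8$, $e=\pm1$ and $\{d_1,d_2\}=\{2,4\}$. So $E$ and $K$ are quadratic and $H$ is cubic. Write
$$E=K+\ell,\qquad H=LK+h,$$
where $L$ is monic and linear, and $\ell,h\in\mathbb Z[x]$ have degree at most $1$. Let $b$ be the coefficient of $x$ in $h$.

By (10), $\ell h^2\equiv-e\pmod K$. So $h$ is a unit of the rank two algebra $\mathbb Z[x]/(K)$. Let $t\in\mathbb Z$ be its trace and $\nu=\pm1$ its norm. The Cayley–Hamilton theorem and a comparison of the coefficients of $x^2$ give
$$h^2-th+\nu=b^2K.$$
Thus $h^{-2}\equiv t^2-\nu-th\pmod K$. It follows that
$$\ell=e(th+\nu-t^2),\qquad\ell h^2+e=eb^2(th+\nu)K.$$
The condition $K^2\mid EH^2+e$ now becomes
$$eb^2(th+\nu)+h^2+2\ell hL\equiv0\pmod K.$$
Multiply by $eh$. Use $\ell h^2\equiv-e$, $h^2\equiv th-\nu$ and $h^3\equiv(t^2-\nu)h-\nu t$. The result is a congruence between polynomials of degree at most $1$, hence an equality:
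$$2L=\big((b^2+e)t^2+(b^2-e)\nu\big)h-(b^2+e)\nu t.\tag{11}$$

Comparing coefficients of $x$ shows that $b\mid2$. If $b=\pm2$, we need $5t^2+3\nu=\pm1$ or $3t^2+5\nu=\pm1$. Neither has an integer solution. So $b=\pm1$ and $K=h^2-th+\nu$.

**Suppose $e=-1$.** Then (11) gives $L=\nu h$. Hence $E=(h-t)^2$ and $H=\nu h(K+\nu)$. Since $h(h-t)=K-\nu$, we get $EH^2=(K^2-1)^2$ and $F=K^2-2$. Translate so that $E=x^2$. Then $K(0)=\nu$, and $D$ lies in family 4.

Conversely, every member of family 4 satisfies (10) with $K=x^2+tx+s$, $E=x^2$, $H=(K^2-1)/x$ and $e=-1$.

**Suppose $e=1$.** Then (11) gives $L=t^2h-\nu t$, so $b=1$ and $t=\pm1$. Translate so that $h=x$. Then
$$K=x^2-tx+\nu,\qquad E=x^2+2\nu-1,\qquad H=(x-\nu t)K+x.$$
Replacing $x$ by $-x$ changes the sign of $t$, so we may take $t=1$. The two values of $\nu$ give the identities
$$(x^2+1)(x^3-2x^2+3x-1)^2+1=(x^4-2x^3+4x^2-2x+2)(x^2-x+1)^2,$$
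$$(x^2-3)(x^3-x-1)^2+1=(x^4+2x^3-2x-2)(x^2-x-1)^2.$$
These yield the two sporadic sextics, and Theorem 4 is proved. ∎

Both sporadic sextics are squarefree, since their quartic factors are Eisenstein at $2$. In both identities the right side is not a square, so $\deg P_0=8$ by Theorem 1(b). Thus they attain the bound of Theorem 1(c).

## 7. Other leading coefficients

Now let $D\in\mathbb Z[x]$ have any leading coefficient. If (1) has a nontrivial rational solution, that coefficient is a square $a^2$, and §2 applies to $D/a^2$. The passage from $\mathbb Q$ to $\mathbb Z$ is then elementary.

**Proposition 7.1.** *Suppose that (1) has a nontrivial solution over $\mathbb Q$, and put $T=2P_0$. Then $D$ is Pellian if and only if $T\in\mathbb Z[x]$ and $T$ is constant modulo every prime that divides a denominator of $P_0$ or $Q_0$.*

*Proof.* For $k\ge1$ we have
$$u_0^k=\tfrac12V_k(T)+Q_0U_k(T)y,$$
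where $V_k$ and $U_k$ are the Lucas polynomials. They are monic and integral, of degrees $k$ and $k-1$. They are the trace and the lower left entry of $C^k$, where $C=\begin{pmatrix}T&-1\\1&0\end{pmatrix}$.

Suppose $u_0^k$ is integral. Then $T$ is integral over $\mathbb Z[x]$, so $T\in\mathbb Z[x]$. If $T$ is nonconstant modulo a prime $p$, then $V_k(T)$ and $U_k(T)$ are nonzero modulo $p$. The first fact gives $p\ne2$, so $P_0$ is $p$-integral. The second shows, by Gauss's lemma, that $Q_0$ is $p$-integral.

Conversely, let $\delta$ be the least common denominator of $P_0$ and $Q_0$. The matrix $C$ has finite order modulo each prime dividing $\delta$, and hence modulo $\delta$. Choose $k\ge1$ with $C^k\equiv I\pmod\delta$. Then $Q_0U_k(T)$ is integral. If $\delta$ is even, then $V_k(T)\equiv2\pmod\delta$ is divisible by $2$. If $\delta$ is odd, then $T$ is divisible by $2$, and so is $V_k(T)$. ∎

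Suppose that $D$ is Pellian with odd leading coefficient $a^2$. Lemma 3.2 and Theorem 3.5 apply to $D/a^2\in\mathbb Z_2[x]$. They give
$$n(D)\le2\deg D,\qquad\deg P_0\le4\deg D.$$
So (3) and Proposition 7.1 decide the problem for every odd leading coefficient.

Some condition on the leading coefficient is needed for a linear bound. The curves used to show this come from a construction of Leprévost [L].

**Proposition 7.2.** *For every $g\ge1$ there is a Pellian $D\in\mathbb Z[x]$ of degree $2g+2$ with $n(D)=2g^2+2g+1$.*

*Proof.* Put $n_g=2g^2+2g+1$, $a=x^g+(x-1)^g$ and $b=x^g-(x-1)^g$. Let
$$f=a^2-4x^{g+1}(x-1)^g=b^2-4x^g(x-1)^{g+1}.$$
In $\mathbb Q[x,y]/(y^2-f)$, consider the ideals $\mathfrak p=(x,y-a)$ and $\mathfrak q=(x-1,y-a)$. They differ from their conjugates, and
$$\mathfrak p\bar{\mathfrak p}=(x),\qquad\mathfrak q\bar{\mathfrak q}=(x-1),\qquad\mathfrak p^{g+1}\mathfrak q^g=(y-a),\qquad\bar{\mathfrak p}^{g}\mathfrak q^{g+1}=(y-b).$$
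Let $\Gamma\subset\mathbb Z^2$ be the lattice of pairs $(i,j)$ for which $\mathfrak p^i\mathfrak q^j$ is principal. It contains $(g+1,g)$ and $(-g,g+1)$. So its index divides $n_g$, and the class of $\mathfrak p$ generates $\mathbb Z^2/\Gamma$.

Let $(i,j)\in\Gamma$ be nonzero. Replacing negative powers by powers of the conjugate ideals gives an element $p+qy$ with $q\ne0$ whose norm has degree $|i|+|j|$. Since $\deg f=2g+1$ is odd, $|i|+|j|\ge2g+1$. By Minkowski's theorem, the index of $\Gamma$ is at least $(2g+1)^2/2=n_g-\frac12$. Hence the class of $\mathfrak p$ has order $n_g$.

Put $z=1/x$ and $D_0(z)=z^{2g+2}f(1/z)$. This polynomial is monic of degree $2g+2$, and $D_0(0)=0$. Multiplication by $x^k$ matches the units of degree $\pm k$ for $D_0$ with the generators of $\mathfrak p^{2k}$ and $\bar{\mathfrak p}^{2k}$. As $n_g$ is odd, $n(D_0)=n_g$.

Take a nontrivial rational solution $(P,Q)$ for $D_0$. Then $P(0)=\pm1$, so $P(rz)\in\mathbb Z[z]$ for a suitable integer $r\ge1$. Write $Q(rz)=\rho Q_1(z)$, with $\rho\in\mathbb Q$ and $Q_1\in\mathbb Z[z]$ primitive. By Gauss's lemma, $D=\rho^2D_0(rz)$ lies in $\mathbb Z[z]$. It is Pellian, and $n(D)=n_g$. ∎

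Two questions remain open here. The first is whether $n(D)$ is bounded in terms of $\deg D$ for Pellian $D$ with even leading coefficient. The second is whether squarefree polynomials attain the bound of Theorem 1(c) in degrees above $6$.
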